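\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\g}{\nabla}
\newcommand{\dr}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Global stability and reconstruction in acousto-optic imaging for bounded absorption maps of arbitrary contrast}
\author{Claude}
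\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that acousto-optic measurements generated by spherical pulses determine every bounded absorption map, with a global Lipschitz estimate in $L^2$, and we give a convergent reconstruction scheme. This removes the smallness and regularity assumptions from a theorem of Ammari, Nguyen and Seppecher. We also show that the internal data used in their work do not determine absorption maps of high contrast. The missing information is carried by the second term in the expansion of the same measurements with respect to the width of the pulse.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B60, 44A12.}

\section{Introduction}

In \cite{ABGS,ABGNS,AGNS,ANS}, Ammari and his coauthors studied imaging methods in which a short acoustic pulse displaces a medium while electromagnetic or optical measurements are taken on its boundary. Diffuse light is sensitive to absorption but locates it poorly. The pulse supplies the missing resolution, because it only moves a thin spherical shell.

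Smooth absorption maps were treated in \cite{ABGNS} and piecewise smooth ones in \cite{AGNS}. To our knowledge, the most general result for this model is that of Ammari, Nguyen and Seppecher \cite{ANS}. For an absorption $a$ in the subclass $SBV^\infty$ of $BV$, they recover an internal function $\Psi$ from the limit of the measurements as the width of the pulse tends to zero. If $\Psi$ is small in $H^s$, they obtain $a$ as the fixed point of a contraction, with Lipschitz dependence on $\Psi$ \cite[Theorem 4.2, Proposition 4.3]{ANS}. The acousto-optic model of Bal and Schotland \cite{BS} leads to different internal data; Lipschitz estimates for those, under an upper bound on the absorption, are given in \cite{Ch}.

The present paper solves the imaging problem of \cite{ANS}, with the same measurements, for all bounded measurable absorption maps.

We first recall the model. Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded connected domain and let $D\Subset\Om$ be open. Given arbitrary constants $0<\underline a\le a_0\le\overline a$, we put
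\[
\A=\{a\in L^\infty(\Om):\ \underline a\le a\le\overline a,\quad a=a_0\text{ in }\Om\setminus D\}.
\]
The light fluence $\Phi_a$ solves
\begin{equation}\label{light}
-\Delta\Phi_a+a\Phi_a=0\ \text{ in }\Om,\qquad l\dr_\nu\Phi_a+\Phi_a=g\ \text{ on }\dr\Om,
\end{equation}
where $l>0$ and $g$ is smooth, nonnegative and not identically zero. The acoustic sources lie on the boundary $Y$ of a smooth bounded open set $U$ such that
\begin{equation}\label{wrap}
(y-x)\cdot\nu(y)>0\qquad\text{for all }x\in\overline D,\ y\in Y.
\end{equation}
For a connected surface surrounding $D$, this is the wrap condition of \cite{ANS}: both say that the Jacobian of the radial projection of $Y$ from $x$ stays away from zero.

Write $\rho=|x-y|$ and $e=(x-y)/\rho$. Fix $0<r_0<r_1$ with $r_0<\rho<r_1$ on $\overline D\times Y$, and let $\Sigma=Y\times(r_0,r_1)$. The pulse of width $\eta$ associated with $(y,r)\in\Sigma$ is the displacement
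\[
v(x)=u(\rho)\,e,\qquad u(\rho)=\frac\eta r\,w\Big(\frac{\rho-r}\eta\Big).
\]
The shape $w\not\equiv0$ is smooth, nonnegative and supported in $[-1,1]$. We assume $w'>-r_0$, so that $Id+v$ is a diffeomorphism. With $f_v=f\circ(Id+v)^{-1}$, and $a$ extended by $a_0$, the measurements are
\begin{equation}\label{meas}
M_\eta[a](y,r)=\frac1{l\eta^2}\int_{\dr\Om}g\,(\Phi_a-\Phi_{a_v})=\frac1{\eta^2}\int_\Om(a_v-a)\Phi_a\Phi_{a_v}.
\end{equation}
The internal data of \cite{ANS} is the solution $\Psi_a$ of
\[
\Delta\Psi_a=\dv(\Phi_a^2\g a)\ \text{ in }U,\qquad \Psi_a=0\ \text{ on }Y .
\]

We write $\|\cdot\|$ for $L^2$ norms and $\jp\xi=(1+|\xi|^2)^{1/2}$. Constants $C$ depend only on the fixed data above, and $\asymp$ denotes inequalities in both directions. The measurements are extended by zero in $r$ and regarded as elements of
\[
\X=L^2\big(Y;H^{(d-3)/2}(\R)\big)\supset L^2(\Sigma).
\]
Our main result, Theorem \ref{main}, states that for every small $\eta_*>0$,
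\[
\|a-b\|_{L^2(\Om)}\asymp\sup_{0<\eta<\eta_*}\|M_\eta[a]-M_\eta[b]\|_{\X}\qquad\text{for all }a,b\in\A .
\]
It also states that $\Psi_a$ and finitely many individual measurements suffice for Lipschitz stability. Theorem \ref{algo} turns this into an iterative scheme, whose error is $O(\eta^{1/2})$ when $a$ has bounded variation. Theorem \ref{counter} exhibits two piecewise constant maps with the same $\Psi$. Hence no method based on $\Psi$ alone can dispense with additional hypotheses.

In Section \ref{sec3} we expand the measurements to second order in $\eta$. The first term is equivalent to $\dv(\Phi_a^2\g a)$, and the second yields in addition $\g\Phi_a^2\cdot\g a$. In Section \ref{sec4} we show that these two quantities give a transport equation coupled with an elliptic one, and we prove uniqueness for this system by unique continuation. Section \ref{sec5} contains the counterexample. The facts we need about spherical transforms are proved in the appendices.

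\section{Preliminaries}

\subsection{The light fluence operator}

For measurable $a$ with $\underline a\le a\le\overline a$, let $G_a$ be the inverse of $-\Delta+a$ under the boundary condition $l\dr_\nu\phi+\phi=0$.

\begin{prop}\label{fluence}
The following statements hold uniformly for such coefficients.
\begin{enumerate}
\item[(i)] $G_a$ is bounded from $H^1(\Om)'$ to $H^1(\Om)$ and from $L^2(\Om)$ to $H^2(\Om)$. The fluence $\Phi_a$ is bounded in $W^{2,p}(\Om)$ for each $p<\infty$, and $\Phi_a\ge1/C$.
\item[(ii)] $\Phi_a-\Phi_b=-G_b((a-b)\Phi_a)$. In particular $\|\Phi_a-\Phi_b\|_{H^2}\le C\|a-b\|$.
\item[(iii)] If $a_m\rightharpoonup a$ in $L^2$, then $\Phi_{a_m}\to\Phi_a$ in $C^1(\overline\Om)$ and weakly in $H^2(\Om)$.
\end{enumerate}
\end{prop}

\begin{proof}
The upper bounds are standard elliptic estimates. The comparison principle and Hopf's lemma give $\Phi_a\ge\Phi_{\overline a}>0$ on $\overline\Om$. Subtracting the equations gives (ii). For (iii), use the compact embedding $W^{2,4}\subset C^1$ and uniqueness in (\ref{light}).
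\end{proof}

Since $d\le3$, the embeddings $H^2\subset W^{1,4}\subset L^\infty$ are compact, $H^2$ and $W^{1,4}$ are algebras, and functions in $H^2$ are multipliers of $H^s$ for $|s|\le1$. Functions in $H^2(\Om)$ are extended to $\R^d$ by a fixed extension operator. For $f\in L^2$ and $F\in H^1$, the product $F\g f$ means $\g(Ff)-f\g F$.

\subsection{Spherical transforms}

The set $U_*$ of all $x$ satisfying the inequality in (\ref{wrap}) for every $y\in Y$ is open and convex. A ray starting in $U_*$ can cross $Y$ only outwards and transversally. Thus $U_*\subset U$, and for $x\in U_*$ the map $y\mapsto e$ is a diffeomorphism from $Y$ onto $S^{d-1}$. Fix a compact neighborhood $K_0\subset\Om\cap U_*$ of $\overline D$ on which $r_0<\rho<r_1$. From now on $\eta\le\eta_0$, where $\eta_0<\min(1,r_0)/2$ is small and $K_0$ contains the $4\eta_0$-neighborhood of $\overline D$.

Let $f$, $X$ and $T$ be scalar, vector and matrix valued distributions supported in $K_0$. For $y\in Y$ we define distributions in the variable $r$ by
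\[
\langle\Ra_0f(y,\cdot),\ph\rangle=\langle f,\ph(\rho)\rangle,\quad
\langle\Ra_1X(y,\cdot),\ph\rangle=\langle X,\ph(\rho)e\rangle,\quad
\langle\Ra_2T(y,\cdot),\ph\rangle=\langle T,\ph(\rho)e\otimes e\rangle .
\]
The next estimate is of the type used in \cite{ANS}, following Palamodov \cite{Pa}. It is proved in Appendix \ref{appB}.

\begin{prop}\label{radon}
Let $s\in\R$. For $f\in H^{s-(d-1)/2}(\R^d)$ supported in $K_0$,
\[
\|\Ra_0f\|_{L^2(Y;H^s(\R))}\asymp\|f\|_{H^{s-(d-1)/2}} .
\]
\end{prop}

We have $\dr_r\Ra_1X=\Ra_0[\dv X]$, and $\Ra_1X$ is supported in $r_0<r<r_1$. Therefore
\begin{equation}\label{R1}
\|\Ra_1X\|_\X\asymp\|\dv X\|_{H^{-2}},\qquad\|\dr_r\Ra_1X\|_\X\le C\|\dv X\|_{H^{-1}} .
\end{equation}

\begin{prop}\label{tensor}
If $\Ra_2T=0$ on $\Sigma$, then $\tr T=0$ and $\dv\dv T=0$.
\end{prop}

\begin{proof}
The Hessian of $\exp(-\lambda\rho^2)$ is $(4\lambda^2\rho^2\,e\otimes e-2\lambda I)\exp(-\lambda\rho^2)$. Hence
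\[
\langle\dv\dv T+2\lambda\tr T,\ \exp(-\lambda\rho^2)\rangle=0\qquad\text{for all }y\in Y,\ \lambda\in\CC,
\]
and Lemma \ref{pair} applies.
\end{proof}

\section{Recovering the internal data}\label{sec3}

In this section $f\in L^2(\R^d)$ vanishes outside $D$ and $F\in H^2(\Om)$. We define two functions on $\Sigma$ and a modulus of continuity:
\begin{gather*}
L_\eta[f,F]=\frac1{\eta^2}\int(f_v-f)F,\qquad q_\eta[f]=\frac1{\eta^2}\|f_v-f\|_{H^{-1}(\R^d)}^2,\\
\varpi_f(\eta)^2=\int|\widehat f(\xi)|^2\min(1,\eta^2|\xi|^2)\,d\xi .
\end{gather*}
Clearly $\varpi_f(\eta)\to0$ as $\eta\to0$, and $\varpi_f(\eta)\le C\eta^s\|f\|_{H^s}$ for $0\le s\le1$. Moreover, $\varpi_f(\eta)^2$ is bounded by a constant times the mean of $\|f(\cdot+z)-f\|^2$ over $|z|\le\eta$. So for bounded $f$ of bounded variation,
\begin{equation}\label{BV}
\varpi_f(\eta)^2\le C\eta\,\|f\|_{L^\infty}|Df|(\R^d).
\end{equation}

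Let $m_0=\int w>0$, $m_1=\int tw(t)\,dt$ and $m_2=\int w^2>0$. With $J=\Ra_1[F\g f]$, we set
\begin{equation}\label{L01}
L^0[f,F]=-\frac{m_0}rJ,\qquad
L^1[f,F]=-\frac{m_1}r\dr_rJ-\frac{m_2}{2r^2}\Big(\Ra_2[\g F\otimes\g f]+\frac{d-1}rJ\Big),
\end{equation}
and $M^0[a]=L^0[a-a_0,\Phi_a^2]$.

\begin{theo}\label{first}
For all $a,b\in\A$,
\[
\|M_\eta[a]-M^0[a]\|_\X\le C\varpi_{a-a_0}(\eta),\qquad
\|M^0[a]-M^0[b]\|_\X\asymp\|\Psi_a-\Psi_b\|_{L^2(U)} .
\]
\end{theo}

The proof takes five steps, which also provide the second order information needed in Section \ref{sec4}. We denote by $S$ the shell $\{|\rho-r|<\eta\}$. The map $Id+v$ preserves $S$ and is the identity outside $S$.

\subsection{Step 1: Splitting the measurements}

\begin{lem}\label{split}
Let $a,b\in\A$, $\alpha=a-a_0$ and $\beta=b-a_0$. Then
\[
M_\eta[a]=L_\eta[\alpha,\Phi_a^2]-Q_\eta[a],\qquad 0\le Q_\eta[a]\le Cq_\eta[\alpha]\le C .
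\]
With $p=q_\eta[\alpha]^{1/2}+q_\eta[\beta]^{1/2}$, we have on $\Sigma$
\begin{equation}\label{dQ}
|Q_\eta[a]-Q_\eta[b]|\le Cp\,\big(q_\eta[a-b]^{1/2}+p\,\|a-b\|\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\mu_a=(\alpha_v-\alpha)\Phi_a$. Since $\Phi_{a_v}-\Phi_a=-G_{a_v}\mu_a$, the splitting holds with $Q_\eta[a]=\eta^{-2}\langle\mu_a,G_{a_v}\mu_a\rangle$. This lies between $0$ and $Cq_\eta[\alpha]$. The trace theorem on spheres gives
\[
\Big|\int(\alpha_v-\alpha)\ph\Big|\le C\int_S|\ph|\le C\eta\|\ph\|_{H^1},
\]
so $q_\eta[\alpha]\le C$. For (\ref{dQ}), Proposition \ref{fluence} and the multiplier property of $H^2$ give
\[
\|\mu_a-\mu_b\|_{H^1(\Om)'}\le C\eta\big(q_\eta[a-b]^{1/2}+p\,\|a-b\|\big).
\]
Finally, $G_{a_v}-G_{b_v}=G_{a_v}(b_v-a_v)G_{b_v}$ has norm at most $C\|a-b\|$ from $H^1(\Om)'$ to $H^1(\Om)$, because $H^1\subset L^4$.
\end{proof}

\subsection{Step 2: Linearizing the displacement}

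Write $f=f^\flat+f^\sharp$, where $f^\flat$ is the convolution of $f$ with a standard mollifier of radius $\eta$. Then
\begin{equation}\label{moll}
|\widehat{f^\sharp}|+\eta|\xi||\widehat{f^\flat}|\le C\min(1,\eta|\xi|)|\widehat f| .
\end{equation}
Consequently $\varpi_S:=\|f^\sharp\|_{L^2(S)}+\eta\|\g f^\flat\|_{L^2(S)}$ satisfies
\begin{equation}\label{shell}
\int\varpi_S^2\,dr\le C\eta\,\varpi_f(\eta)^2\qquad\text{for each }y\in Y .
\end{equation}

\begin{lem}\label{lin}
For $\ph\in H^1(\R^d)$,
\[
\Big|\int(f_v-f)\ph-\int f\dv(\ph v)\Big|\le C\eta\,\varpi_S\|\ph\|_{H^1(S)} .
\]
\end{lem}

\begin{proof}
Use polar coordinates $x=y+\rho\theta$, and put $\tilde\ph=\rho^{d-1}\ph$. A change of variables gives
\begin{equation}\label{polar}
\int(f_v-f)\ph=\iint f\,\dr_\rho I\,d\rho\,d\theta,\qquad I(\rho,\theta)=\int_\rho^{\rho+u(\rho)}\tilde\ph(s,\theta)\,ds .
\end{equation}
Also $\int f\dv(\ph v)=\iint f\,\dr_\rho(u\tilde\ph)\,d\rho\,d\theta$. The difference $I_1=I-u\tilde\ph$ vanishes outside $S$, and
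\[
\dr_\rho I_1=(1+u')\big(\tilde\ph(\rho+u)-\tilde\ph(\rho)\big)-u\,\dr_\rho\tilde\ph .
\]
Since $|u|\le C\eta$, $|u'|\le C$, and $\rho$, $\rho+u$ stay in an interval of length $2\eta$, we have
\[
\|\dr_\rho I_1\|\le C\eta\|\ph\|_{H^1(S)},\qquad\|I_1\|\le C\eta^2\|\ph\|_{H^1(S)} .
\]
Use the first bound for $f^\sharp$. For $f^\flat$, integrate by parts and use the second.
\end{proof}

\subsection{Step 3: Bounding the quadratic part}

\begin{lem}\label{quad}
We have $\int_\Sigma q_\eta[f]\le C\varpi_f(\eta)^2$. For any two functions $f_1,f_2\in L^2$ vanishing outside $D$,
\begin{equation}\label{liminf}
\liminf_{\eta\to0}\ \frac1\eta\int_\Sigma\big(q_\eta[f_1]+q_\eta[f_2]\big)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda(\xi)=\log(2+|\xi|)$. For $k\in\{w,w'\}$ put $k_\eta=\eta^{-1}k(\cdot/\eta)$. We first show that, for $\phi\in L^2$ supported in $K_0$,
\begin{equation}\label{star}
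\int_\Sigma\|k_\eta(\rho-r)\phi\|_{H^{-1}}^2\le C\int|\widehat\phi(\xi)|^2\frac{\Lambda(\xi)}{\jp\xi}\,d\xi .
\end{equation}
The Fourier transform of $k_\eta(\rho-r)\phi$ at a frequency $\zeta$ is the convolution in $r$ of $k_\eta(-\cdot)$ with $\Ra_0[\phi\exp(-i\zeta\cdot x)]$. By Proposition \ref{radon} with $s=0$, its squared norm in $L^2(\Sigma)$ is at most $C\int|\widehat\phi(\xi)|^2\jp{\xi-\zeta}^{1-d}d\xi$. Now (\ref{star}) follows from the elementary inequality
\[
\int_{\R^d}\jp\zeta^{-2}\jp{\xi-\zeta}^{1-d}\,d\zeta\le C\,\frac{\Lambda(\xi)}{\jp\xi},\qquad d=2,3 .
\]

In Lemma \ref{lin}, integrate by parts in the term containing $f^\flat$ and expand $\dv(\ph v)$ in the term containing $f^\sharp$. This gives
\[
f_v-f=-\frac{\eta^2}r\,w_\eta(\rho-r)\,e\cdot\g f^\flat+\frac\eta r\,(w')_\eta(\rho-r)f^\sharp+E,\qquad\|E\|_{H^{-1}}\le C\eta\,\varpi_S .
\]
Multiplication by the components of $e$ is bounded on $H^{-1}$ distributions supported in $K_0$, uniformly in $y$. Thus (\ref{moll}), (\ref{shell}) and (\ref{star}) yield
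\[
\int_\Sigma q_\eta[f]\le C\eta\,\varpi_f(\eta)^2+C\int|\widehat f(\xi)|^2\min(1,\eta^2|\xi|^2)\frac{\Lambda(\xi)}{\jp\xi}\,d\xi .
\]
The first assertion follows. For the second, it remains to see that
\[
Z(\eta)=\int\big(|\widehat f_1|^2+|\widehat f_2|^2\big)\Lambda(\xi)\min\Big(\eta\jp\xi,\frac1{\eta\jp\xi}\Big)d\xi
\]
has lower limit zero. For $\eta\le1/2$ we have $\Lambda(\xi)\le C\log(1/\eta)(1+\eta\jp\xi)^{1/2}$. Hence
\[
\int_0^{1/2}\frac{Z(\eta)\,d\eta}{\eta\log(1/\eta)}\le C\big(\|f_1\|^2+\|f_2\|^2\big)\int_0^\infty\min(t,t^{-1})(1+t)^{1/2}\,\frac{dt}t<\infty .
\]
The measure $d\eta/(\eta\log(1/\eta))$ has infinite mass near $0$, so $\liminf Z=0$.
\end{proof}

\subsection{Step 4: Expanding the bilinear part}

\begin{lem}\label{bil}
We have
\begin{equation}\label{bil0}
\|L^0[f,F]\|_\X\le C\|F\|_{W^{1,4}}\|f\|,\qquad
\|L_\eta[f,F]-L^0[f,F]\|_\X\le C\|F\|_{H^2}\,\varpi_f(\eta).
\end{equation}
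For every $\psi\in C_c^\infty(\Sigma)$,
\begin{equation}\label{bil1}
\big|\big\langle L_\eta[f,F]-L^0[f,F]-\eta L^1[f,F],\psi\big\rangle\big|\le C_\psi\|F\|_{H^2}\,\eta\,\varpi_f(\eta).
\end{equation}
\end{lem}

\begin{proof}
The first estimate follows from (\ref{R1}), the identity $\dv(F\g f)=\Delta(Ff)-\dv(f\g F)$, and the embedding $L^{4/3}\subset H^{-1}$. Next, put
\[
\tilde L_\eta=\frac1{\eta^2}\int f\dv(Fv)=-\frac1r\int w(t)J(y,r+\eta t)\,dt .
\]
The trace theorem gives $\|F\|_{H^1(S)}\le C\eta^{1/2}\|F\|_{H^2}$. By Lemma \ref{lin} and (\ref{shell}),
\begin{equation}\label{ideal}
\|L_\eta[f,F]-\tilde L_\eta\|_{L^2(\Sigma)}\le C\|F\|_{H^2}\,\varpi_f(\eta).
\end{equation}
The function $r(\tilde L_\eta-L^0[f,F])$ is obtained from $J$ by a Fourier multiplier in $r$ of size at most $C\min(1,\eta|\sigma|)$, where $\sigma$ is dual to $r$. Splitting $f$ and using (\ref{R1}), we bound its norm in $\X$ by
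\[
C\|\dv(F\g f^\sharp)\|_{H^{-2}}+C\eta\|\dv(F\g f^\flat)\|_{H^{-1}}\le C\|F\|_{H^2}\,\varpi_f(\eta).
\]
This proves (\ref{bil0}).

For (\ref{bil1}), fix $y$ and put $\chi(r)=\psi(y,r)/r$ and $\tilde F=\rho^{d-1}F$. Substituting $r=\rho-\eta t$ in (\ref{polar}), we obtain
\[
\int\psi\,L_\eta[f,F]\,dr=\iint f\,\dr_\rho W_\eta\,d\rho\,d\theta,
\]
where
\[
W_\eta(\rho,\theta)=\int_{-1}^1\!\int_0^1w(t)\,\chi(\rho-\eta t)\,\tilde F\Big(\rho+\frac{s\eta w(t)}{\rho-\eta t},\theta\Big)ds\,dt .
\]
For $\eta_0$ small, the first argument of $\tilde F$ has $\rho$-derivative at least $1/2$. Hence $\dr_\eta^2W_\eta$ and $\dr_\eta\dr_\rho W_\eta$ are bounded in $L^2(d\rho\,d\theta)$ by $C_\psi\|F\|_{H^2}$, uniformly for $0\le\eta\le\eta_0$. By Taylor's formula,
\[
W_\eta=m_0\chi\tilde F+\eta\Big(-m_1\chi'\tilde F+\frac{m_2}{2\rho}\chi\,\dr_\rho\tilde F\Big)+E_\eta,\qquad
\|E_\eta\|+\eta\|\dr_\rho E_\eta\|\le C_\psi\eta^2\|F\|_{H^2}.
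\]
Since $\dr_\rho\tilde F=\rho^{d-1}(e\cdot\g F+(d-1)F/\rho)$, the explicit terms produce $L^0+\eta L^1$. The remainder contributes
\[
\iint f^\sharp\,\dr_\rho E_\eta-\iint E_\eta\,\dr_\rho f^\flat=O\big(\eta\,\varpi_f(\eta)\|F\|_{H^2}\big).
\]
Integration over $Y$ gives (\ref{bil1}).
\end{proof}

\subsection{Step 5: Approximating $\Psi$}

\begin{proof}[Proof of Theorem \ref{first}]
Lemmas \ref{split} and \ref{quad} give
\[
\|Q_\eta[a]\|_{L^2(\Sigma)}^2\le C\int_\Sigma q_\eta[a-a_0]\le C\varpi_{a-a_0}(\eta)^2 .
\]
Together with (\ref{bil0}), this proves the first estimate. Since $\overline D\subset U$, elliptic regularity gives
\begin{equation}\label{Psi}
\|\Psi_a-\Psi_b\|_{H^s(U)}\asymp\|\dv(\Phi_a^2\g a-\Phi_b^2\g b)\|_{H^{s-2}(\R^d)},\qquad0\le s\le1 .
\end{equation}
The second estimate follows from this and (\ref{R1}).
\end{proof}

\begin{rem}
For $f=a-a_0$ and $F=\Phi_a^2$, the function $\tilde L_\eta$ is the ideal measurement of \cite{ANS}. By (\ref{BV}), (\ref{ideal}) and the bound on $Q_\eta$, it approximates $M_\eta[a]$ in $L^2(\Sigma)$ at the rate $\eta^{1/2}$ for all $a\in\A\cap BV$. The rate in \cite[Theorem 3.1]{ANS} is $\eta^{(d-1)/(2d)}$, for $a\in SBV^\infty$.
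\end{rem}

\section{Stable reconstruction of the absorption map}\label{sec4}

\begin{theo}\label{main}
Fix $\eta_*\in(0,\eta_0]$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all $a,b\in\A$,
\[
C^{-1}\|a-b\|\le\sup_{0<\eta<\eta_*}\|M_\eta[a]-M_\eta[b]\|_\X\le C\|a-b\| .
\]
In particular, the measurements determine every $a\in\A$.
\item[(ii)] There are finitely many points $(y_j,r_j,\eta_j)\in\Sigma\times(0,\eta_*)$, $1\le j\le N$, with the following property. Put $M_j[a]=M_{\eta_j}[a](y_j,r_j)$. For $0\le s\le1$ and all $a,b\in\A\cap H^s(\Om)$,
\[
\|a-b\|_{H^s}\le C\big(1+\|a-a_0\|_{H^s}\big)\Big(\|\Psi_a-\Psi_b\|_{H^s(U)}+\sum_{j=1}^N\big|M_j[a]-M_j[b]\big|\Big).
\]
\end{enumerate}
\end{theo}

The passage from injectivity to stability by compactness is a familiar method; see \cite{SU} and, for finitely many measurements, \cite{AS}. The main point here is the injectivity statement, Proposition \ref{ucp}, which covers the nonlinear and the linearized problems together.

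\subsection{The change of function}

Let $a\ne b$ belong to $\A$ and let $\e=\|a-b\|$. We set
\[
\alpha=a-a_0,\qquad n=\Phi_b^2,\qquad c=\frac{b-a}\e,\qquad k=\frac1\e\Big(\frac{\Phi_a}{\Phi_b}-1\Big),
\]
and
\begin{equation}\label{hg}
h=k(2+\e k),\qquad\gamma=c-h\alpha .
\end{equation}
Then $\Phi_a^2=n(1+\e h)$ and $\|k\|_{H^2}+\|h\|_{H^2}\le C$. The function $\gamma$ plays the role of the unknown $a-a_0-\Psi/\Phi^2$ of \cite{ANS}. From (\ref{light}) we get
\begin{equation}\label{eqk}
\dv(n\g k)=-n(1+\e k)c\ \text{ in }\Om,\qquad l\sqrt n\,\dr_\nu k+gk=0\ \text{ on }\dr\Om .
\end{equation}
We also introduce
\begin{equation}\label{XT}
\begin{aligned}
X&=n\g c-nh\g\alpha=n\g\gamma+n\alpha\g h,\\
T&=\g n\otimes\g c-\g(nh)\otimes\g\alpha=\g n\otimes\g\gamma+\alpha\,\g n\otimes\g h-n\g h\otimes\g\alpha .
\end{aligned}
\end{equation}
The product rules used here are justified by approximating $c$ and $\alpha$ in $L^2$ by smooth functions. Note that $\e X=\Phi_b^2\g b-\Phi_a^2\g a$ and
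\begin{equation}\label{eqg}
\Delta(n\gamma)=\dv X+\dv(\gamma\g n-n\alpha\g h).
\end{equation}

\subsection{Unique continuation}

We use three known results.

The first is the Carleman estimate for the Laplacian \cite[Section 3]{LL}. If $x_0\ne p$ and $\mu$ is large, the weight $\ph=\exp(-\mu|x-p|^2)$ satisfies
\begin{equation}\label{carl}
\tau^3\|e^{\tau\ph}f\|^2+\tau\|e^{\tau\ph}\g f\|^2\le C\|e^{\tau\ph}\Delta f\|^2
\end{equation}
for large $\tau$ and all $f\in H^2$ supported in a fixed small neighborhood of $x_0$.

The second is its usual consequence. Let $f\in H^2_{\rm loc}(\Om)$ be vector valued, with $|\Delta f|\le C(|f|+|\g f|)$ locally. If $f$ vanishes on a nonempty open set, then $f=0$ in $\Om$.

The third is the renormalization property of DiPerna and Lions \cite[Section II]{DL}. If $Z\in W^{1,1}_{\rm loc}$, $\alpha\in L^\infty$ and $Z\cdot\g\alpha=f\in L^1_{\rm loc}$, then $Z\cdot\g\alpha^2=2\alpha f$.

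\begin{prop}\label{ucp}
Let $a,b\in\A$, $\alpha=a-a_0$, $n=\Phi_b^2$ and $\e\ge0$. Let $c\in L^2(\Om)$ vanish outside $D$, and let $k\in H^2(\Om)$ solve (\ref{eqk}), with $1+\e k>0$. Define $h,\gamma,X,T$ by (\ref{hg}) and (\ref{XT}). If $\dv X=0$ and $\tr T=0$, then $k=\gamma=0$.
\end{prop}

\begin{proof}
\emph{Regularity.} The function $n\gamma$ has compact support and $\g h\in L^6$. So (\ref{eqg}) gives first $\gamma\in H^1\subset L^6$, and then $\gamma\in W^{1,6}\subset L^\infty$. Thus $c$ is bounded. By (\ref{eqk}), $k\in W^{2,6}_{\rm loc}\subset C^1$, and then $\Delta k\in L^\infty_{\rm loc}$. The field
\[
Z=n\g h=2n(1+\e k)\g k
\]
is therefore continuous and in $W^{1,6}_{\rm loc}$, and $\dv Z=2\e n|\g k|^2-2n(1+\e k)^2c$ is locally bounded.

The hypothesis $\tr T=0$ is the transport equation
\begin{equation}\label{transport}
Z\cdot\g\alpha=\g n\cdot\g\gamma+\alpha\,\g n\cdot\g h .
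\end{equation}
Inserting it in $\dv X=0$, we obtain
\begin{equation}\label{elliptic}
n\Delta\gamma=-2\g n\cdot\g\gamma-\alpha\,(\g n\cdot\g h+\dv Z).
\end{equation}
Hence $\gamma\in W^{2,6}_{\rm loc}\subset C^1$. Locally in $\Om$, we deduce from (\ref{eqk}), (\ref{elliptic}) and the renormalized form of (\ref{transport}) that
\begin{gather}
|\Delta\gamma|\le C(|\g\gamma|+|\alpha|),\qquad|\dv(\alpha^2Z)|\le C(\alpha^2+|\g\gamma|^2),\label{in1}\\
|\Delta k|+|\Delta\gamma|\le C(|k|+|\g k|+|\gamma|+|\g\gamma|).\label{in2}
\end{gather}

\emph{The field $\g k$ is tangent to the support.} Let $K=\supp\alpha\cup\supp\gamma\subset\overline D$. We claim that if a closed ball with center $p$ meets $K$ at exactly one point $x_0$, lying on its boundary, then
\begin{equation}\label{tangent}
\g k(x_0)\cdot(p-x_0)=0 .
\end{equation}
This is in the spirit of Bony's propagation of supports \cite{Bo}. Suppose that (\ref{tangent}) fails, and take $\ph$ as in (\ref{carl}). On a small ball $V$ around $x_0$, the function $Z\cdot\g\ph$ has a fixed sign and stays away from zero. Choose $\chi\in C_c^\infty(V)$ equal to $1$ near $x_0$. There is $\ph_1<\ph(x_0)$ such that $\ph\le\ph_1$ on $K\cap\supp\g\chi$.

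Testing $\dv(\alpha^2Z)$ against $\chi^2e^{2\tau\ph}$ and using (\ref{in1}), we find
\[
\tau\|\chi e^{\tau\ph}\alpha\|^2\le C\|\chi e^{\tau\ph}\alpha\|^2+C\|\chi e^{\tau\ph}\g\gamma\|^2+Ce^{2\tau\ph_1}.
\]
Applying (\ref{carl}) to $\chi\gamma$ and using (\ref{in1}) again, we find
\[
\tau^3\|\chi e^{\tau\ph}\gamma\|^2+\tau\|\chi e^{\tau\ph}\g\gamma\|^2\le C\|\chi e^{\tau\ph}\alpha\|^2+C\|\chi e^{\tau\ph}\g\gamma\|^2+C\tau e^{2\tau\ph_1}.
\]
For large $\tau$, the sum of these inequalities gives $\|\chi e^{\tau\ph}\alpha\|+\|\chi e^{\tau\ph}\gamma\|\le Ce^{\tau\ph_1}$. Letting $\tau\to\infty$ shows that $\alpha=\gamma=0$ near $x_0$. This contradicts $x_0\in K$ and proves the claim.

\emph{An energy identity outside the support.} Assume first that $K\ne\emptyset$, and let $\delta(x)={\rm dist}(x,K)$. At almost every $x\notin K$ we have $\g\delta=(x-x_0)/\delta$, where $x_0\in K$ is a nearest point. The claim applies with $p=(x+x_0)/2$, so $\g k(x_0)\cdot\g\delta(x)=0$. Since $\Delta k$ is locally bounded, $\g k$ is locally log-Lipschitz. Therefore
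\[
|\g k\cdot\g\delta|\le C\delta\log(1/\delta)\qquad\text{almost everywhere on the set where $\delta>0$ is small.}
\]
Take a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi_j=\vartheta(\log\log(1/\delta)-j)$, extended by $0$ on $K$ and by $1$ away from $K$. The functions $\g k\cdot\g\chi_j$ are uniformly bounded and vanish outside the sets $\{0<\delta<\exp(-e^j)\}$. The measures of these sets tend to zero, so $\g k\cdot\g\chi_j\to0$ in $L^1$.

Now $c=\gamma+h\alpha=0$ outside $K$. Multiplying (\ref{eqk}) by $\chi_jk$ and letting $j\to\infty$ gives
\[
\int_{\Om\setminus K}n|\g k|^2+\frac1l\int_{\dr\Om}\sqrt n\,g\,k^2=0 .
\]
If $K=\emptyset$, the same identity holds without a cutoff. Thus $k$ is locally constant in $\Om\setminus K$ and vanishes at the boundary points where $g>0$. Both $k$ and $\gamma$ then vanish near such a point. By (\ref{in2}), they vanish in $\Om$.
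\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{The upper bound.} In the notation of the change of function, Lemma \ref{split} gives
\begin{equation}\label{quot}
\frac{M_\eta[b]-M_\eta[a]}\e=L_\eta[c,n]-L_\eta[\alpha,nh]-\frac{Q_\eta[b]-Q_\eta[a]}\e .
\end{equation}
The first two terms are bounded in $\X$ by (\ref{bil0}). By Lemma \ref{split}, the last is at most $C(q_\eta[c]^{1/2}+1)$, which is bounded in $L^2(\Sigma)$ by Lemma \ref{quad}.

\emph{The lower bound in (i), and (ii) for $s=0$.} Fix a dense sequence $(y_j,r_j,\eta_j)$ in $\Sigma\times(0,\eta_*)$. Suppose that the lower bound in (i) fails, or that (ii) with $s=0$ fails for every initial segment of this sequence. Then there are pairs $a_m\ne b_m$ in $\A$ whose quotients (\ref{quot}), denoted $D_m(y,r,\eta)$, satisfy one of the following:
\begin{enumerate}
\item[(a)] $\sup_{0<\eta<\eta_*}\|D_m(\cdot,\cdot,\eta)\|_\X\to0$;
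\item[(b)] $\e_m^{-1}\|\Psi_{a_m}-\Psi_{b_m}\|\to0$, and $D_m(y_j,r_j,\eta_j)\to0$ for every $j$.
\end{enumerate}
In both cases $\dv X_m\to0$ in $H^{-2}$, by Theorem \ref{first} and (\ref{Psi}).

Pass to a subsequence along which $\e_m\to\e\ge0$, the functions $a_m,b_m,c_m$ converge weakly in $L^2$ to $a,b,c$, and $k_m\rightharpoonup k$ in $H^2$. Then $a,b\in\A$, and $n_m\to n=\Phi_b^2$ in $C^1$. The functions $k_m$ and $h_m$ converge uniformly. The relations (\ref{hg}), (\ref{eqk}) and $1+\e k=\Phi_a/\Phi_b>0$ pass to the limit. By (\ref{eqg}), $n_m\gamma_m$ is the sum of a bounded sequence in $H^1$ and a sequence tending to zero in $L^2$. Hence
\begin{equation}\label{strong}
\gamma_m\to\gamma\quad\text{strongly in }L^2(\Om).
\end{equation}

We take the limit in $m$ at a fixed pulse, and only afterwards let $\eta\to0$. Put
\[
\ell_\eta=L_\eta[c,n]-L_\eta[\alpha,nh].
\]
For a fixed pulse, the first two terms in (\ref{quot}) converge to $\ell_\eta$. The map $f\mapsto f_v-f$ is compact from $L^2(D)$ to $H^{-1}$, so $q_\eta[\alpha_m]\to q_\eta[\alpha]$ and $q_\eta[c_m]\to q_\eta[c]$. Since $b_m-a_0=\alpha_m+\e_mc_m$ and $\e_m\le C$, estimate (\ref{dQ}) yields
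\[
\limsup_{m\to\infty}|D_m-\ell_\eta|\le C\big(q_\eta[\alpha]+q_\eta[c]\big)\qquad\text{at every point of }\Sigma\times(0,\eta_*).
\]
It follows that, for all $\eta<\eta_*$ and $\psi\in C_c^\infty(\Sigma)$,
\begin{equation}\label{key}
|\langle\ell_\eta,\psi\rangle|\le C\|\psi\|_{L^\infty}\int_\Sigma\big(q_\eta[\alpha]+q_\eta[c]\big).
\end{equation}
In case (a), this is Fatou's lemma, since for fixed $\eta$ the functions $D_m$ are uniformly bounded. In case (b), the inequality $|\ell_\eta|\le C(q_\eta[\alpha]+q_\eta[c])$ holds on a dense set. It then holds everywhere, since $f_v\in L^2$ depends continuously on $(y,r,\eta)$.

By (\ref{liminf}), the right side of (\ref{key}) is $o(\eta)$ along a sequence $\eta\to0$. Comparing with (\ref{bil1}), we get
\[
L^0[c,n]=L^0[\alpha,nh],\qquad L^1[c,n]=L^1[\alpha,nh].
\]
By (\ref{L01}), this means $\Ra_1X=0$ and $\Ra_2T=0$, where $X$ and $T$ are formed from the limit functions. So $\dv X=0$ by (\ref{R1}), and $\tr T=0$ by Proposition \ref{tensor}. Proposition \ref{ucp} gives $k=\gamma=0$. But then (\ref{strong}) shows that $c_m=\gamma_m+h_m\alpha_m\to0$ in $L^2$, whereas $\|c_m\|=1$. This is a contradiction.

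\emph{The case $0<s\le1$.} For any pair $a\ne b$, equation (\ref{eqg}) gives $\|\gamma\|_{H^s}\le C(\|\dv X\|_{H^{s-2}}+1)$. Also $\|h\alpha\|_{H^s}\le C\|\alpha\|_{H^s}$. Multiplying by $\e$ and using (\ref{Psi}), we obtain
\[
\|a-b\|_{H^s}\le C\|\Psi_a-\Psi_b\|_{H^s(U)}+C(1+\|\alpha\|_{H^s})\|a-b\| .
\]
The case $s=0$ completes the proof. \qed

\subsection{Iterative algorithm}

Let $\F(a)=(M^0[a],M_1[a],\dots,M_N[a])\in\X\times\R^N$, and let $v_j$ be the pulse used in $M_j$. By Theorems \ref{first} and \ref{main}, $\F$ is Lipschitz on $\A$ and
\[
\|a-b\|\le C_0\|\F(a)-\F(b)\|\qquad\text{for all }a,b\in\A .
\]
With $\Phi_b'[c]=-G_b(c\Phi_b)$, the derivative $\F'(b)c$ has the components
\[
L^0[c,\Phi_b^2]+L^0\big[b-a_0,\,2\Phi_b\Phi_b'[c]\big],\qquad
\frac1{l\eta_j^2}\int_{\dr\Om}g\,\big(\Phi_b'[c]-\Phi_{b_{v_j}}'[c_{v_j}]\big).
\]

\begin{theo}\label{algo}
There is a finite cover of $\A$ by closed convex subsets $\A_1,\dots,\A_I$ with the following property. Let $a\in\A$, and let the data $\mathbf m$ satisfy $\|\mathbf m-\F(a)\|\le\delta$. For each $i$, start from any $b_0^i\in\A_i$ and solve the convex problems
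\[
b_{m+1}^i\in\operatorname*{argmin}_{b\in\A_i}\ \big\|\F(b_m^i)+\F'(b_m^i)(b-b_m^i)-\mathbf m\big\| .
\]
Among $b_m^1,\dots,b_m^I$, let $b_m$ have the smallest residual $\|\F(b_m)-\mathbf m\|$. Then
\[
\|b_m-a\|\le C(2^{-m}+\delta).
\]
In particular, if $\mathbf m=(M_\eta[a],M_1[a],\dots,M_N[a])$, the error is at most $C(2^{-m}+\varpi_{a-a_0}(\eta))$. The last term tends to zero with $\eta$ for every $a\in\A$, and it is $O(\eta^{1/2})$ for $a\in\A\cap BV$.
\end{theo}

\begin{proof}
Define
\[
\mathbf d(a,b)=\|\Phi_a-\Phi_b\|_{W^{1,4}}+\sum_{j=1}^N\|\Phi_{a_{v_j}}-\Phi_{b_{v_j}}\|_{W^{1,4}} .
\]
We first prove a tangential cone condition in the sense of \cite{HNS}:
\begin{equation}\label{cone}
\|\F(a)-\F(b)-\F'(b)(a-b)\|\le C_1\,\mathbf d(a,b)\,\|a-b\| .
\end{equation}
The remainder $E=\Phi_a-\Phi_b-\Phi_b'[a-b]$ equals $-G_b((a-b)(\Phi_a-\Phi_b))$. Hence $\|E\|_{H^2}\le C\mathbf d(a,b)\|a-b\|$. The same holds for the displaced coefficients, which proves (\ref{cone}) for the last $N$ components. The first component of the remainder is
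\[
L^0[a-b,\Phi_a^2-\Phi_b^2]+L^0\big[b-a_0,(\Phi_a-\Phi_b)^2+2\Phi_bE\big],
\]
and it is controlled by the first estimate in (\ref{bil0}).

The set $\A$ is compact for the $H^{-1}$ distance, and $\mathbf d$ is continuous for that distance by Proposition \ref{fluence}(iii). Intersecting $\A$ with small closed $H^{-1}$ balls, we get a finite cover by closed convex sets on which $\mathbf d\le1/(6C_0C_1)$. The minimizers exist by weak compactness.

Choose $i$ with $a\in\A_i$, and write $b=b_m^i$, $b^+=b_{m+1}^i$. Since $a$ is a competitor, (\ref{cone}) shows that the minimum defining $b^+$ is at most $\delta+\|a-b\|/(6C_0)$. Using (\ref{cone}) once more,
\[
\|b^+-a\|\le C_0\|\F(b^+)-\F(a)\|\le2C_0\delta+\tfrac16\|a-b\|+\tfrac16\|b^+-b\| .
\]
Thus $\|b^+-a\|\le\frac25\|b-a\|+\frac{12}5C_0\delta$, and $\|b_m^i-a\|\le C(2^{-m}+\delta)$. The residual of $b_m^i$ obeys the same bound, and so does that of $b_m$. The stability estimate gives the conclusion. The last assertions follow from Theorem \ref{first} and (\ref{BV}).
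\end{proof}

\section{Two absorption maps with the same internal data}\label{sec5}

\begin{theo}\label{counter}
Let $d\in\{2,3\}$, $\Om=B(0,2)$, $D=B(0,3/2)$, $g=1$, $l\ge20$ and $a_0\le1/20$. If $\overline a$ is large enough, there are distinct $a,b\in\A$, each constant in the unit ball and equal to $a_0$ outside it, such that
\[
\Phi_a^2\g a=\Phi_b^2\g b .
\]
In particular, $\Psi_a=\Psi_b$ and $M^0[a]=M^0[b]$.
\end{theo}

\begin{proof}
For $\kappa\ge\sqrt{a_0}$, let the absorption be $\kappa^2$ in the unit ball and $a_0$ outside. The fluence $\Phi$ is radial. The measure $\Phi^2\g a$ is carried by the unit sphere and is determined by the number
\[
\Gamma(\kappa)=(\kappa^2-a_0)\Phi(1)^2 .
\]
It suffices to show that $\Gamma$ is not injective.

Let $z_0,z_1$ be the radial solutions of $-\Delta z+a_0z=0$ in $1<|x|<2$ with
\[
z_0(1)=0,\quad lz_0'(2)+z_0(2)=1,\qquad z_1(1)=1,\quad lz_1'(2)+z_1(2)=0 .
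\]
Put $A=z_0'(1)\ne0$ and $B=-z_1'(1)$. The number $|S^{d-1}|B$ is the minimum of
\[
\int_{1<|x|<2}\big(|\g z|^2+a_0z^2\big)+\frac1l\int_{\dr\Om}z^2
\]
among functions equal to $1$ on the unit sphere. Taking $z=1$, we get
\[
0<B\le a_0\frac{2^d-1}d+\frac{2^{d-1}}l<\frac{d-1}2 .
\]
Outside the unit ball, $\Phi=z_0+\Phi(1)z_1$. The equation inside gives $\Phi'(1)=\lambda(\kappa)\Phi(1)$, where $\lambda(\kappa)=\kappa I_1(\kappa)/I_0(\kappa)$ for $d=2$, with $I_0,I_1$ the modified Bessel functions, and $\lambda(\kappa)=\kappa\coth\kappa-1$ for $d=3$. In both cases $\lambda(\kappa)=\kappa-\frac{d-1}2+O(\kappa^{-1})$. Matching the derivatives at $|x|=1$ yields
\[
\Gamma(\kappa)=\frac{A^2(\kappa^2-a_0)}{(B+\lambda(\kappa))^2}=A^2\Big(1+\frac{d-1-2B}\kappa+O(\kappa^{-2})\Big).
\]
Thus $\Gamma$ vanishes at $\sqrt{a_0}$ and tends to $A^2$ from above as $\kappa\to\infty$. Every value slightly larger than $A^2$ is therefore taken at least twice.
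\end{proof}

\begin{rem}
Both maps belong to $SBV^\infty$, and both are fixed points of the map of \cite[Theorem 4.2]{ANS} for the same $\Psi$. So the smallness hypothesis cannot be deleted from that theorem. The example also shows that the sum in Theorem \ref{main}(ii) cannot be omitted in general.
\end{rem}

\section{Concluding remarks}

The measurements (\ref{meas}) determine every bounded absorption map with Lipschitz stability, although their limit as $\eta\to0$ does not. Arbitrarily thin pulses are needed for such an estimate in $L^2$. Indeed, by Proposition \ref{fluence}(iii), at a fixed width $M_\eta$ takes weakly convergent sequences in $\A$ to strongly convergent ones.

Two questions remain open. The stability constant, the additional pulses and the cover in Theorem \ref{algo} come from compactness arguments, and we have no explicit bounds for them in terms of the contrast. We also do not know whether exact data at a single width $\eta$ determine the absorption.

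\appendix

\section{Separating two distributions by spherical means}\label{appA}

For $z\in\CC^d$ we write $z^2=z\cdot z=\sum z_i^2$. The algebraic first step of the proof below follows an observation of Lin and Pinkus; see \cite{AQ}. The rest uses the fact that a line through the support meets $Y$ on both sides of it.

\begin{lem}\label{pair}
Let $U$ be a smooth bounded open set and $Y=\dr U$. Let $A,B$ be distributions with compact support in $U$. If
\[
H(y,\lambda):=\big\langle A+2\lambda B,\ e^{-\lambda(x-y)^2}\big\rangle=0\qquad\text{for all }y\in Y,\ \lambda\in\CC,
\]
then $A=B=0$.
\end{lem}

\begin{proof}
Suppose that $K=\supp A\cup\supp B$ is not empty. Then $H$ does not vanish identically on $\CC^d\times\CC$, because convolution with a Gaussian is injective.

\emph{A polynomial vanishing on $Y$.} The Taylor coefficients $H_j(y)$ of $H$ in $\lambda$ are polynomials vanishing on $Y$. Let $P\not\equiv0$ be their greatest common divisor. The common zeros of the $H_j/P$ form an algebraic set of dimension at most $d-2$, which cannot contain an open piece of $Y$. Hence $P=0$ on $Y$. Moreover, $H(y,\lambda)=0$ for every complex zero $y$ of $P$ and every $\lambda$.

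Choose $p\in U$ with $P(p)\ne0$ and $K\ne\{p\}$, and take a point of $K$ farthest from $p$. After a translation this point is $0$, and $p=-R\omega$ with $R>0$ and $|\omega|=1$. Thus $K\subset\overline B(-R\omega,R)$. The line $\R\omega$ meets $Y$ at points $t_\pm\omega$ with
\[
t_+>0,\qquad t_-<-R .
\]
The polynomial $t\mapsto P(t\omega)$ is not identically zero. By Hurwitz's theorem, as $(x,\theta)\to(0,\omega)$ in $\CC^{2d}$, the polynomial $t\mapsto P(x+t\theta)$ has roots converging to $t_+$ and to $t_-$.

\emph{A weighted maximum.} Let $\check A(\zeta)=\langle A,e^{\zeta\cdot x}\rangle$, and define $\check B$ likewise. For $\tau\ge1$ and $z\in\CC^d$ put
\[
N_\tau(z)=|\check A(\tau\omega+z)|+\tau|\check B(\tau\omega+z)| .
\]
For real $\xi$ we have $|\tau\omega+\xi|-\omega\cdot(\tau\omega+\xi)\le|\xi|^2/(2\tau)$. So the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho} gives, for some $M$,
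\begin{equation}\label{PW}
N_\tau(z)\le C(\tau+|z|)^M\exp\big(R|\re z|^2/(2\tau)\big).
\end{equation}
Fix $R<R_1<|t_-|$ and $0<R_2<t_+$, and let
\[
\psi(z)=\tfrac12\big(R_1|\re z|^2+R_2|\im z|^2\big).
\]
By (\ref{PW}), the function $N_\tau e^{-\psi/\tau}$ attains its maximum $S_\tau>0$ at some point $z_\tau$.

We claim that $\limsup_{\tau\to\infty}\tau^{-1}\log S_\tau\ge0$. Otherwise there is $\kappa>0$ such that $N_\tau(i\xi)=O(e^{-\kappa\tau})$ for each fixed $\xi\in\R^d$. A compactly supported distribution on $\R$ whose transform $\langle\cdot,e^{\tau t}\rangle$ is $O(e^{-\kappa\tau})$ as $\tau\to+\infty$ is supported in $(-\infty,-\kappa]$, by the Phragm\'en--Lindel\"of and Paley--Wiener theorems. Apply this to the images of $e^{i\xi\cdot x}A$ and $e^{i\xi\cdot x}B$ under $x\mapsto\omega\cdot x$. Since $\xi$ is arbitrary, $A$ and $B$ vanish where $\omega\cdot x>-\kappa$. This contradicts $0\in K$.

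We now let $\tau\to\infty$ along a sequence with $S_\tau\ge e^{-o(\tau)}$. Then (\ref{PW}) forces $z_\tau=o(\tau)$.

\emph{Rescaling.} Put $\zeta_\tau=\tau\omega+z_\tau$ and $x_\tau=(R_1\re z_\tau-iR_2\im z_\tau)/\tau$, so that $x_\tau\to0$. Define the entire functions
\[
\big(A_\tau(z),B_\tau(z)\big)=\frac{e^{-\sqrt\tau\,z\cdot x_\tau}}{N_\tau(z_\tau)}\Big(\check A(\zeta_\tau+\sqrt\tau z),\ \tau\check B(\zeta_\tau+\sqrt\tau z)\Big).
\]
The maximality of $z_\tau$ and the identity
\[
\tau^{-1}\psi(z_\tau+\sqrt\tau z)=\tau^{-1}\psi(z_\tau)+\sqrt\tau\,\re(z\cdot x_\tau)+\psi(z)
\]
show that $|A_\tau|+|B_\tau|\le e^\psi$, with equality at $z=0$. By Montel's theorem, a subsequence converges locally uniformly to a pair $(A_\infty,B_\infty)\ne(0,0)$ with the same bound.

Fix $z\in\CC^d$ and $t\in\{t_+,t_-\}$. Let $\theta_\tau=(\zeta_\tau+\sqrt\tau z)/\tau\to\omega$. Choose $t_\tau\to t$ such that $y_\tau=x_\tau+t_\tau\theta_\tau$ is a zero of $P$, and set $\lambda_\tau=\tau/(2t_\tau)$. Up to a term independent of $x$,
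\[
-\lambda_\tau(x-y_\tau)^2=(\zeta_\tau+\sqrt\tau z)\cdot x-\lambda_\tau(x-x_\tau)^2 .
\]
Choose $s_\tau\to s$ with $s_\tau^2=-1/t_\tau$. Then
\[
e^{-\lambda_\tau(x-x_\tau)^2}=(2\pi)^{-d/2}\int_{\R^d}e^{\sqrt\tau\,s_\tau\xi\cdot(x-x_\tau)}e^{-|\xi|^2/2}\,d\xi .
\]
Therefore the equation $H(y_\tau,\lambda_\tau)=0$ reads
\[
\int_{\R^d}\big(A_\tau+t_\tau^{-1}B_\tau\big)(z+s_\tau\xi)\,e^{-|\xi|^2/2}\,d\xi=0 .
\]
For $t=t_+$, the number $s$ is imaginary and $\psi(s\xi)=R_2|\xi|^2/(2t_+)$. For $t=t_-$, it is real and $\psi(s\xi)=R_1|\xi|^2/(2|t_-|)$. In both cases $\psi(s\xi)=\vartheta|\xi|^2/2$ with $\vartheta<1$. By dominated convergence, the function $E=A_\infty+t^{-1}B_\infty$ satisfies
\[
\int_{\R^d}E(z+s\xi)\,e^{-|\xi|^2/2}\,d\xi=0\qquad\text{for all }z\in\CC^d .
\]
Taking $z\in s\R^d$, we see that the two-sided Laplace transform of $E(s\xi)e^{-|\xi|^2/2}$ vanishes. This function has Gaussian decay, so $E=0$ on $s\R^d$, and hence on $\CC^d$. Since $t_+\ne t_-$, we conclude that $A_\infty=B_\infty=0$, a contradiction.
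\end{proof}

\section{Sobolev estimates for spherical means}\label{appB}

\begin{proof}[Proof of Proposition \ref{radon}]
We use the standard change of variables for generalized Radon transforms \cite{Be}. For $f\in C_c^\infty(U_*)$, Plancherel's theorem in $r$ gives $\|\Ra_0f\|^2_{L^2(Y;H^s)}=(Pf,f)$, where $P$ has the kernel
\[
\frac1{2\pi}\int_Y\int_\R\jp\sigma^{2s}\exp\big(i\sigma(|x-y|-|x'-y|)\big)\,d\sigma\,dy .
\]
Bounded values of $\sigma$ contribute a smooth kernel. We have
\[
|x-y|-|x'-y|=(x-x')\cdot\Theta,\qquad\Theta=\frac{x+x'-2y}{|x-y|+|x'-y|}.
\]
The midpoint of $x$ and $x'$ belongs to $U_*$. Hence, for each sign of $\sigma$, the map $(\sigma,y)\mapsto\xi=\sigma\Theta$ is a diffeomorphism onto $\R^d\setminus\{0\}$. Its Jacobian is $|\sigma|^{d-1}$ times a smooth nonvanishing function of $(x,x',y)$. Thus $P$ is a pseudodifferential operator on $U_*$ of order $2t$, where $t=s-(d-1)/2$, with positive principal symbol.

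Sobolev continuity and G\aa rding's inequality give, for $f$ supported in a fixed compact subset of $U_*$,
\[
\|\Ra_0f\|_{L^2(Y;H^s)}\le C\|f\|_{H^t},\qquad
\|f\|_{H^t}\le C\|\Ra_0f\|_{L^2(Y;H^s)}+C\|f\|_{H^{t-1/2}} .
\]
By density these inequalities hold for $f\in H^t$ supported in $K_0$. Lemma \ref{pair} with $B=0$ shows that $\Ra_0$ is injective. The last term can therefore be removed, by the compactness of the embedding of $H^t$ in $H^{t-1/2}$ for such $f$.
\end{proof}

\end{document}
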